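# The lowest interface state of a heterostructure with coordinate-dependent mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an electron in a heterostructure that is uniform along one axis and has an arbitrary cross section, abrupt or graded. For the general rotationally symmetric one-band Hamiltonian, we find in closed form the lowest energy that any arrangement of two semiconductors can give at a fixed momentum. This yields a necessary and sufficient condition for a state below both bulk dispersions. The flat junction is optimal only for the Hamiltonian of Kolesnikov and Silin. Otherwise the optimum is approached by bundles of round wires. These bind up to four times more strongly at the crossing of the bulk dispersions, and can bind when no layered structure does. At the crossing itself, every inhomogeneous cross section binds. The equation for the optimum remains exact in the eight-band Kane model.

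## I. Introduction

Semiconductor heterostructures are now grown as layers, core-shell wires and wire arrays, with sharp or graded boundaries. In the effective mass theory, an electron in any of them obeys a Schrödinger equation whose mass, band edge and spin-orbit coefficient depend on position. The shape of the interface is thus a design parameter, and one may ask how much it can change the spectrum.

Kolesnikov and Silin [1] showed that a flat abrupt junction can bind an electron although the band edge contains no well. For their Hamiltonian this happens when the two bulk dispersions intersect, and the state has a linear dispersion in a finite range of momentum. The same effect occurs in the two-band model, where a smooth profile was also treated numerically [2], in a tight-binding model [3], and in graphene heterostructures [4]. Interface states have also been studied for general matching conditions [5] and for straight boundaries with spin-orbit coupling [6,7].

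Less is known about curved interfaces. The interface contribution to the spin-orbit coupling has been computed for particular core-shell wires [8]. For Dirac operators with a singular interaction on a curve, suitable bends are known to produce bound states [9]. These works start from a given geometry or a restricted family of geometries. To our knowledge, it has not been determined how deep an interface state can lie, which geometry is best, or which pairs of materials can bind at all.

In the present paper we answer these three questions for all structures that are uniform along the direction of motion. The tools come from the theory of composites. The lower bound uses the translation method of Murat, Tartar, Lurie and Cherkaev (see Ref. [10]). The matching construction adapts the coated inclusions of Hashin and Shtrikman [11]. Composites were used earlier to optimize eigenvalues of scalar two-phase problems [12]. Here the wave function is a spinor and the binding comes from a term linear in its gradient.

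Section II introduces the Hamiltonian and an identity for its energy. In Sec. III we find the lowest energy, compare it with that of the flat junction, and prove binding at the crossing for an arbitrary cross section. Section IV contains the conclusions.

## II. Rotationally symmetric Hamiltonian

We set $\hbar=1$ and $\mathbf p=-i\nabla$. The envelope function $\psi$ is a two-component spinor, continuous at interfaces. We take the kinetic energy density to be a Hermitian form in the six quantities $p_j\psi$. Under rotations these split into multiplets of angular momentum $3/2$ and $1/2$. An invariant form therefore has two parameters:

$$
W=(a-b)\Big(|\mathbf p\psi|^2-\tfrac13|\boldsymbol\sigma\!\cdot\!\mathbf p\,\psi|^2\Big)+\frac{a+2b}{3}\,|\boldsymbol\sigma\!\cdot\!\mathbf p\,\psi|^2 . \tag{2.1}
$$

The two terms are proportional to the squared norms of the multiplets. We assume $a=1/2m>0$ and $W\ge0$, that is, $-a/2\le b\le a$. Adding the band edge $\Delta$ gives the familiar Hamiltonian [13]

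$$
H=\mathbf p\,a\,\mathbf p+\boldsymbol\sigma\cdot(\nabla b\times\mathbf p)+\Delta . \tag{2.2}
$$

A constant added to $b$ does not change $H$. For $b=a$ the kinetic term is $(\boldsymbol\sigma\cdot\mathbf p)(1/2m)(\boldsymbol\sigma\cdot\mathbf p)$. For motion in the $xz$ plane with $\sigma_y=\lambda=\pm1$, this is the operator of Ref. [1], which is thus one member of a family. In the Kane model [13,14], elimination of the valence bands at energy $E$ gives

$$
a-b=\frac{P^2}{E-E_v},\qquad a+2b=\frac{P^2}{E-E_s}. \tag{2.3}
$$

Here $P$ is the interband matrix element, and $E_v$ and $E_s$ are the valence and split-off band edges. We treat $a$ and $b$ as independent of energy until the end of Sec. III.

Consider two materials $(a_i,b_i,\Delta_i)$, numbered so that $a_1-b_1\ge a_2-b_2$. A structure is any measurable function $\theta(y,z)$ with values in $[0,1]$, the local fraction of material 1. The parameters $a,b,\Delta$ are linear in $\theta$. Abrupt structures have $\theta=0$ or $1$ everywhere. The momentum $k$ along $x$ is conserved, and we write

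$$
\epsilon_i=\Delta_i+a_ik^2,\qquad \epsilon_{\min}=\min(\epsilon_1,\epsilon_2),\qquad \beta=b_1-b_2 .
$$

Represent $(\sigma_y,\sigma_z,\sigma_x)$ by the standard Pauli matrices $(\sigma_1,\sigma_2,\sigma_3)$. Omit the factor $e^{ikx}$, and put $\psi=(u,w)$ and $p_\pm=p_y\pm ip_z$. Define the two-component fields

$$
X=(p_-w,\,-p_+u),\qquad Y=(p_-u,\,p_+w).
$$

Then $|\boldsymbol\sigma\cdot\mathbf p\,\psi|^2=|k\psi+X|^2$ and $|\mathbf p\psi|^2=k^2|\psi|^2+\frac12(|X|^2+|Y|^2)$. With $\epsilon=\Delta+ak^2$, the energy is

$$
Q=\int\Big[\frac{a+b}{2}|X|^2+\frac{a-b}{2}|Y|^2+2bk\,\mathrm{Re}\,\psi^\dagger X+\epsilon|\psi|^2\Big]dy\,dz . \tag{2.4}
$$

This form, on functions with a square-integrable gradient, defines the Hamiltonian and contains the matching conditions. Let $N=\int|\psi|^2$. The bottom of the spectrum at momentum $k$ is $E_\theta(k)=\inf Q/N$.

Two integrals vanish for every $\psi$:

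$$
\int\big(|X|^2-|Y|^2\big)=0,\qquad \mathrm{Re}\int\psi^\dagger X=0 . \tag{2.5}
$$

The first follows by Fourier transformation. The second holds because $p_+^\dagger=p_-$, so that $\int\bar u\,p_-w$ and $\int\bar w\,p_+u$ are complex conjugates. Hence, for any real constants $t$ and $s$,

$$
Q-EN=\int\Big[\alpha|X|^2+\gamma|Y|^2+2(bk+s)\,\mathrm{Re}\,\psi^\dagger X+(\epsilon-E)|\psi|^2\Big], \tag{2.6}
$$

where $\alpha=(a+b+t)/2$ and $\gamma=(a-b-t)/2$. We choose $t=a_2-b_2\geq 0$, the largest value that keeps $\gamma\ge0$. Then

$$
\alpha_1=\frac{a_1+a_2+\beta}{2},\qquad \gamma_1=a_1-\alpha_1\ge0,\qquad \alpha_2=a_2,\qquad \gamma_2=0 . \tag{2.7}
$$

Also $\alpha_1\ge(a_1+b_1)/2\ge a_1/4$. In the pure material $i$, the integrand of Eq. (2.6) equals

$$
\alpha_i|X+c_i\psi|^2+\gamma_i|Y|^2+\big(\epsilon_i-E-\alpha_ic_i^2\big)|\psi|^2,\qquad c_i=\frac{b_ik+s}{\alpha_i}. \tag{2.8}
$$

We say that a structure *binds* at momentum $k$ if $E_\theta(k)<\epsilon_{\min}$. Such an electron cannot propagate into either material. Ordinary confinement cannot produce this: if $b$ is constant, Eqs. (2.4) and (2.5) give $Q\ge\epsilon_{\min}N$.

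If the structure consists of material $i$ outside a bounded region, its spectrum below $\epsilon_i$ is discrete. To see this, note that a slightly smaller $t$ makes $\alpha$ and $\gamma$ both positive, so $Q$ and $N$ control $\int|\nabla\psi|^2$. Take smooth functions with $\chi_1^2+\chi_2^2=1$, where $\chi_1$ equals 1 on the region and vanishes outside a disk $B$. Direct expansion gives

$$
Q[\psi]=Q[\chi_1\psi]+Q[\chi_2\psi]-\int a\big(|\nabla\chi_1|^2+|\nabla\chi_2|^2\big)|\psi|^2 .
$$

Since $Q[\chi_2\psi]\ge\epsilon_i\int|\chi_2\psi|^2$, we obtain $Q\ge\epsilon_iN-C\int_B|\psi|^2$. The last integral tends to zero along any sequence of bounded energy that converges weakly to zero. Weyl's criterion then excludes essential spectrum below $\epsilon_i$.

## III. Interface states

We begin with a lower bound valid for all structures. For $E\le\epsilon_{\min}$, expression (2.8) is nonnegative if

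$$
|b_ik+s|\le\sqrt{\alpha_i(\epsilon_i-E)} .
$$

For $i=1,2$ these conditions define two intervals of $s$ whose centers are $|\beta k|$ apart. The intervals overlap when

$$
\sqrt{\alpha_1(\epsilon_1-E)}+\sqrt{\alpha_2(\epsilon_2-E)}\ \ge\ |\beta k| . \tag{3.1}
$$

The integrand of Eq. (2.6) is linear in $\theta$, so it is then nonnegative for every alloy as well. Let $E_*(k)$ be the largest $E\le\epsilon_{\min}$ that satisfies (3.1). We have shown that $E_\theta\ge E_*$ for every $\theta$.

The left side of (3.1) decreases with $E$. Evaluating it at $\epsilon_{\min}$, we find that $E_*<\epsilon_{\min}$ exactly when

$$
-\frac{\beta^2k^2}{\alpha_2}<D<\frac{\beta^2k^2}{\alpha_1},\qquad D=\epsilon_1-\epsilon_2 . \tag{3.2}
$$

In this window (3.1) is an equality at $E=E_*$. It is a quadratic equation for $\sqrt{\epsilon_1-E_*}$, and gives

$$
E_*=\epsilon_1-\left[\frac{\beta^2k^2+\alpha_2D}{\sqrt{\alpha_1}\,|\beta k|+\sqrt{\alpha_2\,[\beta^2k^2+(\alpha_2-\alpha_1)D]}}\right]^2 . \tag{3.3}
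$$

Outside the window $E_*=\epsilon_{\min}$, which is reached by a homogeneous crystal.

We next show that the bound is sharp inside the window. At $E=E_*$ the two intervals touch at one value of $s$. For that value $\alpha_ic_i^2=\epsilon_i-E_*$ and $c_1c_2<0$. For any abrupt structure, Eq. (2.6) becomes

$$
Q-E_*N=\int\big[\alpha|X+c\psi|^2+\gamma|Y|^2\big], \tag{3.4}
$$

where $c=c_i$ in material $i$. We need a structure in which both squares are small. Because $\gamma_2=0$, the field $Y$ has to be small only in material 1.

Consider a disk of radius $R$ with a concentric core of radius $r$. The core is material 1, the coating is material 2, and

$$
\frac{r^2}{R^2}=\frac{|c_2|}{|c_1|+|c_2|}. \tag{3.5}
$$

Measure $\zeta=y+iz$ from the center, so that $p_-=-2i\partial_\zeta$ and $p_+=-2i\partial_{\bar\zeta}$. Put

$$
\phi=-\frac i2c_1\zeta\quad(|\zeta|<r),\qquad
\phi=-\frac i2c_2\Big(\zeta-\frac{R^2}{\bar\zeta}\Big)\quad(r<|\zeta|<R). \tag{3.6}
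$$

By Eq. (3.5), $\phi$ is continuous at $|\zeta|=r$. It vanishes at $|\zeta|=R$ and obeys $|\phi|\le|c_1|R/2$. Moreover, $p_-\phi=-c$ throughout the disk and $p_+\phi=0$ in the core.

Now pack a large disk of radius $L$ with finitely many disjoint coated disks of radii at most $R_0$, leaving a fraction at most $\nu$ of its area uncovered. This is possible for any $R_0,\nu>0$ by the Vitali covering theorem. Fill the rest of the plane with material 2 and set $\phi=0$ there. The result is a finite bundle of round wires.

Let $\chi$ be a fixed smooth real bump function, dilated to be supported in the large disk. For $\psi=\chi\,(1,\phi)$ we have

$$
X+c\psi=\big(\chi(p_-\phi+c)+\phi\,p_-\chi,\ \ c\chi\phi-p_+\chi\big),\qquad
Y=\big(p_-\chi,\ \ \chi\,p_+\phi+\phi\,p_+\chi\big).
$$

The factor $p_-\phi+c$ vanishes except on the uncovered area, where it equals $c_2$. The factor $p_+\phi$ vanishes wherever $\gamma\ne0$. Every other term contains $\phi$ or $\nabla\chi$. Since $\int|\nabla\chi|^2$ is independent of $L$ and $N\ge\int\chi^2\propto L^2$, Eq. (3.4) yields

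$$
0\le E_\theta-E_*\le C\big[(1+R_0^2)L^{-2}+R_0^2+\nu\big]. \tag{3.7}
$$

The constant depends only on the materials, $k$ and the bump function. The right side can be made arbitrarily small. Once $E_\theta<\epsilon_{\min}$, it is a discrete level by Sec. II. This proves our main result.

*The infimum of $E_\theta(k)$ over all abrupt and graded cross sections is $E_*(k)$. A structure that binds at momentum $k$ exists if and only if (3.2) holds. In that case $E_*$ is given by Eq. (3.3), and finite bundles of round wires of material 1 in material 2 have bound states arbitrarily close to it.*

Let us compare this with layered structures $\theta(z)$, directing $x$ along the in-plane momentum. Now $X=-\sigma_y\partial_z\psi$ and $|Y|=|X|$ at each point, so $\alpha|X|^2+\gamma|Y|^2=a|X|^2$. The argument leading to (3.1) applies with $\alpha_i$ replaced by $a_i$. It gives a bound $E_0(k)$, described by (3.2) and (3.3) with $\alpha_1\to a_1$.

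Inside its window, $E_0$ is attained by the abrupt junction with material 1 at $z<0$. Indeed, take $\sigma_y=\lambda=\mathrm{sgn}(\beta k)$ and $\psi\propto e^{\lambda c_iz}$, with $c_i=(b_ik+s)/a_i$. This function decays on both sides and satisfies $X+c\psi=0$. Its decay constants $\kappa_i=\sqrt{(\epsilon_i-E_0)/a_i}$ obey the usual matching condition

$$
a_1\kappa_1+a_2\kappa_2=|\beta k| . \tag{3.8}
$$

An additional momentum along $y$ cannot lower this energy. Rescaling $z$ shows that $E_0$ is an infimum of functions $k^2T+V$ with $T\ge0$, so it is nondecreasing in $|k|$.

The two problems differ only through $\gamma_1=a_1-\alpha_1$. If $\gamma_1>0$, the left side of (3.1) is strictly smaller than its layered counterpart for every $E<\epsilon_{\min}$. If $\gamma_1=0$, then $a-b$ is constant and $H$ is the Hamiltonian with $b=a$. We conclude:

*For the Kolesnikov–Silin Hamiltonian, no cross section binds more strongly than the flat abrupt junction. For every other Hamiltonian (2.2), wire bundles bind strictly more strongly at every momentum at which that junction binds.*

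For $b=a$ and $m_2>m_1$, the window (3.2) is nonempty only if $\Delta_2>\Delta_1$, that is, if the bulk dispersions intersect. With $v^2=2(\Delta_2-\Delta_1)/(m_2-m_1)$, one finds

$$
E_*=\Delta_1-\tfrac12m_1v^2+v|k|,\qquad m_1v<|k|<m_2v . \tag{3.9}
$$

This is the common tangent of the two parabolas, found in Ref. [1] for the flat junction. We now see that it is a floor for every cross section, and that the intersection is necessary for binding in any of them.

For $b=a$ the restriction to two materials can also be dropped. Let $(m,\Delta)$ range over any compact set with $m>0$. Putting $t=0$ and $s=-v/2$ in Eq. (2.6) and completing the square gives

$$
E(k)\ge\sup_v\Big[vk+\min\big(\Delta-\tfrac12mv^2\big)\Big].
$$

The right side is the convex envelope of the lowest bulk dispersion. Each of its points lies on a bulk parabola or on a common tangent (3.9) of two of them. It is therefore reached by one material or by one flat junction.

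For $\gamma_1>0$ the gain can be large. Suppose the bulk dispersions cross at $k_c\neq0$ with energy $\epsilon_c$, and $\beta\ne0$. Equation (3.3) gives

$$
\epsilon_c-E_*=\frac{\beta^2k_c^2}{(\sqrt{\alpha_1}+\sqrt{a_2})^2},\qquad
\frac{\epsilon_c-E_*}{\epsilon_c-E_0}=\left(\frac{\sqrt{a_1}+\sqrt{a_2}}{\sqrt{\alpha_1}+\sqrt{a_2}}\right)^2<4, \tag{3.10}
$$

where we used $\alpha_1\ge a_1/4$. The constant 4 cannot be lowered. For $b_i=-a_i/2$, the limit of large spin-orbit splitting in Eq. (2.3), one has $\alpha_1=(a_1+3a_2)/4$. The ratio then tends to 4 as $m_2/m_1\to\infty$.

Wires can also create states that layers cannot. Take $a_1=6a_0$, $a_2=4a_0$, $b_1=-3a_0$, $b_2=0$ and $\Delta_1>\Delta_2$. The bulk dispersions never meet, since $D=\Delta_1-\Delta_2+2a_0k^2$. Layered structures require $D<3a_0k^2/2$ and never bind. For bundles $\alpha_1=7a_0/2$, and (3.2) holds whenever $a_0k^2>\frac74(\Delta_1-\Delta_2)$.

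A single thick wire already improves on the flat junction, which provides an independent check on the role of $\gamma_1$. Let material 1 occupy $\rho<R$ in polar coordinates $(\rho,\vartheta)$, and take $\psi=(f(\rho),\,ie^{i\vartheta}g(\rho))$. Then

$$
\tfrac12\big(|X|^2-|Y|^2\big)=(g^2)'/\rho,\qquad \mathrm{Re}\,\psi^\dagger X=(\rho fg)'/\rho .
$$

The terms of Eq. (2.4) containing $b$ thus sum to $2\pi\beta\,[g^2+2kRfg]_{\rho=R}$.

At a momentum where the flat junction binds, choose $f$ and $g$ proportional to the Bessel functions $I_0,I_1$ of $\kappa_1\rho$ inside and $K_0,K_1$ of $\kappa_2\rho$ outside. Normalize them by $f(R)=1$ and $g(R)=-\mathrm{sgn}(\beta k)$. Integration by parts gives

$$
Q-E_0N=2\pi R\,(\Lambda_0+\Lambda_1-2|\beta k|)+2\pi\beta ,
$$

$$
\Lambda_n=a_1\kappa_1\frac{I_n'(\kappa_1R)}{I_n(\kappa_1R)}-a_2\kappa_2\frac{K_n'(\kappa_2R)}{K_n(\kappa_2R)}
=|\beta k|-\frac{a_1-a_2}{2R}+O(R^{-2}).
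$$

The last step uses Eq. (3.8). Hence $Q-E_0N=-4\pi\gamma_1+O(1/R)$. For $\gamma_1>0$, every sufficiently thick round wire has a level below $E_0$.

We now turn from the best structure to an arbitrary one. Let $k=k_c\ne0$ and $\beta\ne0$, and suppose that $\theta$ is not constant almost everywhere. At the crossing, $\epsilon=\epsilon_c$ at every point. We use a perturbed flat trial function, in the manner of Goldstone and Jaffe [15].

Since $b$ is real and nonconstant, there is a smooth compactly supported $\varphi$ with $\int b\,p_-\varphi\ne0$. Choose its phase so that $k_c\int b\,p_-\varphi=-A<0$. Let $\chi$ equal 1 for $\rho<L$, equal $2-\ln\rho/\ln L$ for $L<\rho<L^2$, and vanish beyond. Take $L$ so large that $\chi=1$ on the support of $\varphi$. For $\psi=(\chi,\eta\varphi)$, Eq. (2.4) gives

$$
Q-\epsilon_cN\le\frac{2\pi\max a}{\ln L}-2A\eta+C_\varphi\eta^2 , \tag{3.11}
$$

with $C_\varphi$ independent of $L$. The right side is negative if we first take $\eta>0$ small and then $L$ large. The same trial function works for $k$ close to $k_c$, by continuity. Thus:

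*If $\beta\ne0$ and the bulk dispersions cross at $k_c\neq0$, every inhomogeneous cross section binds in an interval of momenta around $k_c$, however small, rough or graded the inhomogeneity is.*

Binding at $k_c$ also survives a periodic corrugation along $x$, of any amplitude and with period $d\le\pi/|k_c|$, provided that $\theta$ is not a function of $x$ alone. Take $\varphi$ periodic in $x$ and integrate over one period. The derivative $p_x\varphi$ enters only the $\eta^2$ term, so Eq. (3.11) keeps its form. Since $k_c$ lies in the first Brillouin zone, $\epsilon_c$ is still the lowest bulk energy at that Bloch momentum.

Finally, let us restore the energy dependence (2.3), which accounts for nonparabolicity. Consider abrupt structures in which both conduction edges lie above both valence edges, and energies above the valence edges. Let $\mu_\theta(E)$ be the bottom of the spectrum with the coefficients frozen at $E$. Let $\mu_*(E)$ be its infimum over $\theta$, which we have computed above.

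The two nonnegative terms of Eq. (2.1) have coefficients that decrease with $E$ and change by factors $1+O(\delta E)$ under a shift $\delta E$. Hence $\mu_\theta$ and $\mu_*$ are continuous and nonincreasing. Both are at least $\min\Delta_i$, so $\mu_*(E)=E$ has a single root $\bar E$.

For $E<\bar E$ we have $\mu_\theta(E)>E$, and no structure has a state at that energy. If $\bar E$ lies below both bulk dispersions, choose any $E'>\bar E$ that is also below them. Some finite bundle has $\mu_\theta(E')<E'$. The equation $\mu_\theta(E)=E$ then has a root in $[\bar E,E')$, which is a bound state.

The lowest energy in the Kane model is therefore again given by equality in (3.1), with the coefficients and the numbering of the materials taken at that energy. The same proof applies to the two-band model of Ref. [2], where $b=a$ at every energy. There, too, the flat junction is optimal.

## IV. Conclusions

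The role of geometry can be read from Eq. (2.6). Only the part $X$ of the transverse gradient couples to the free motion and lowers the energy. The part $Y$ can only raise it. A layered structure forces $|Y|=|X|$, whereas $Y$ can vanish inside a round core. For the Hamiltonian of Ref. [1], $Y$ costs nothing, and the flat junction cannot be improved.

The sharp results assume uniformity along the direction of motion and, unless $b=a$, two materials and their linear alloys. They apply to real crystals only while the wires are much thicker than the lattice constant. Aperiodic roughness along $x$ couples the interface states to the continuum and is not treated here.

In summary, we have found the lowest interface energy over all cross sections, Eq. (3.3), and the exact condition for binding, Eq. (3.2). The dispersion and the intersection criterion of Ref. [1] are the case $\gamma_1=0$, in which they are now shown to be optimal among all cross sections. In every other case with an interface spin-orbit term, wires lower the flat-junction level and relax the condition for its existence.

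## References

[1] A. V. Kolesnikov and A. P. Silin, Phys. Rev. B **59**, 7596 (1999).

[2] A. V. Kolesnikov, R. Lipperheide, A. P. Silin, and U. Wille, Europhys. Lett. **43**, 331 (1998).

[3] A. V. Kolesnikov, R. Lipperheide, and U. Wille, Phys. Rev. B **63**, 205322 (2001).

[4] P. V. Ratnikov and A. P. Silin, arXiv:1208.1464.

[5] I. V. Tokatly, A. G. Tsibizov, and A. A. Gorbatsevich, Phys. Rev. B **65**, 165328 (2002).

[6] A. A. Sukhanov and V. A. Sablikov, arXiv:1109.4263.

[7] A. C. Zulkoskey, R. Dick, and K. Tanaka, arXiv:1912.01804.

[8] P. Wójcik, A. Bertoni, and G. Goldoni, arXiv:1811.09088.

[9] J. Behrndt, P. Exner, M. Holzmann, and M. Tušek, arXiv:2312.00181; M. Holzmann, V. Lotoreichik, and M. Vogel, arXiv:2608.30651.

[10] G. W. Milton, *The Theory of Composites* (Cambridge University Press, Cambridge, 2002).

[11] Z. Hashin and S. Shtrikman, J. Appl. Phys. **33**, 3125 (1962).

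[12] S. Cox and R. Lipton, Arch. Rational Mech. Anal. **136**, 101 (1996).

[13] F. T. Vas'ko, JETP Lett. **30**, 541 (1979); E. A. de Andrada e Silva, G. C. La Rocca, and F. Bassani, Phys. Rev. B **55**, 16293 (1997).

[14] E. O. Kane, J. Phys. Chem. Solids **1**, 249 (1957).

[15] J. Goldstone and R. L. Jaffe, Phys. Rev. B **45**, 14100 (1992).
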